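# The mesoscopic central limit theorem for zeta zeros: rough test functions and the sharp rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the central limit theorem of Rodgers and Bourgade–Kuan for linear statistics of zeta zeros. At almost every mesoscopic scale we prove it for the whole class known for unitary matrices, subject to mild decay. This includes $H^{1/2}$ and bounded variation. At every scale we prove it under a single Fourier condition that covers the previously known cases. We show that extending this to even one further function of finite variance would refute the Alternative Hypothesis. We also obtain the sharp rate of convergence.

## 1. Results

Write $e(x)=e^{2\pi ix}$, $\hat\eta(x)=\int\eta(u)e(-ux)\,du$ and $L=\log T$. Let $t$ be uniform on $[T,2T]$, with $T$ large. Let $\rho=\beta+i\gamma$ run over the nontrivial zeros of $\zeta$, with multiplicity.

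A *test function* is a real $\eta$ with
$$0<\|\eta\|_*:=\sum_{j\in\mathbb Z}(1+|j|)\,\|\eta\|_{L^2[j,j+1]}<\infty .$$
Every nonzero real $L^2$ function of compact support qualifies. Note that $\|\hat\eta\|_\infty+\|\hat\eta'\|_\infty\ll\|\eta\|_*$. For $1\le n\le L$ put
$$X=\sum_\rho\eta\Big(\frac{L(\gamma-t)}{2\pi n}\Big)-n\int\eta .$$
The sum converges absolutely for almost every $t$. For $x\ge0$ put
$$V(x)=\int_{-x}^x|u||\hat\eta(u)|^2du,\qquad h(x)=x^2|\hat\eta(x)|^2=\tfrac12xV'(x).$$
Thus $V(\infty)<\infty$ means $\eta\in H^{1/2}$. We call $V$ *slowly varying* if $V(2x)\sim V(x)$.

A *mesoscopic scale* is a function $n=n(T)\to\infty$ with $n=o(L)$. We say that *the CLT holds* at this scale if
$$\mathbb EX\to0,\qquad \operatorname{Var}X\sim V(n),\qquad (X-\mathbb EX)/\sqrt{\operatorname{Var}X}\Rightarrow G,$$
where $G$ is standard normal.

### Previous work

Fujii [Fu] proved the CLT for indicators of intervals. On the Riemann hypothesis (RH), Rodgers [Ro] proved it for compactly supported $\eta$ in two cases:

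- $\eta$ has bounded variation (BV) and $V(\infty)=\infty$;
- $\eta''$ is bounded. His proof also allows BV functions whose smooth frequency cutoff at height $y$ has $L^1$ error $o(1/y)$.

Bourgade and Kuan [BK] independently obtained similar results on RH. They allow decay $O(|x|^{-2-\epsilon})$, and require $\eta'\in BV$ when the variance is finite. Maples and Rodgers [MR] removed RH from the first case, and report independent unpublished work of Bourgade, Kuan and Radziwiłł.

For unitary matrices, Diaconis and Evans [DE] need only that the analogue of $V$ is slowly varying. Rodgers conjectured the CLT for all compactly supported BV functions, and singled out the Cantor function as beyond his method.

The theorems of [Ro, BK, MR] give no rate. For $S(t)=\pi^{-1}\arg\zeta(\frac12+it)$, the Kolmogorov rate of Selberg and Tsang [Se, Ts] is $\log\log\log T/\sqrt{\log\log T}$. For Selberg's theorem in Wasserstein-type distances, see [Rob, Tu].

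A Lean-checked proof of RH was announced in November 2026 [A], so I count results conditional on RH as known. To my knowledge the theorems below are new even on RH. I use RH only where it is stated.

### New results

Let $W_1$ and $d_K$ be the Wasserstein and Kolmogorov distances, and set
$$\mathcal D=\mathcal D_\eta(T,n)=W_1\big(X,\sqrt{V(n)}\,G\big)+\big|\sqrt{\operatorname{Var}X}-\sqrt{V(n)}\big| .$$
We shall see that $\mathbb EX\ll\|\eta\|_*n/L$. Hence $\mathcal D^2=o(V(n))$ implies the CLT.

**Theorem 1 (every scale).** *If $h(x)=o(V(x))$ as $x\to\infty$, the CLT holds at every mesoscopic scale.*

This contains all the test functions above. For finite variance the condition is just $\hat\eta(x)=o(1/|x|)$. So it covers every compactly supported absolutely continuous function. It also covers unbounded functions such as $\log^+(1/|x|)$.

**Theorem 2 (almost every scale).**

*(a) If $V$ is slowly varying, then for every mesoscopic scale $N$,*
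$$\int_N^{2N}\mathcal D(T,n)^2\,\frac{dn}n=o(V(N)).\tag{1}$$
*Hence the CLT holds for any choice of $n(T)\in[N,2N]$ outside a set of measure $o(N)$.*

*(b) If $\eta\in H^{1/2}$, then $\int_N^{L/N}\mathcal D(T,n)^2\,dn/n\to0$ as $N\to\infty$, uniformly for $L\ge N^2$.*

*(c) If $\eta\in BV$, $N$ is mesoscopic, and $\ell\le N$ tends to infinity however slowly, then $\ell^{-1}\int_N^{N+\ell}\mathcal D(T,n)^2dn=o(V(N))$.*

*(d) On RH, the converse of (a) holds: if (1) holds for every mesoscopic $N$, then $V$ is slowly varying.*

**Theorem 3 (sharp rate).** *The following hold uniformly for $1\le n\le L$ with $V(n)>0$.*

*(a) If $h$ is bounded, in particular if $\eta\in BV$, then $W_1\big(X/\sqrt{V(n)},G\big)\ll_\eta V(n)^{-1/2}$.*

*(b) On RH, if $\eta\in BV$ has compact support, then $d_K\big(X/\sqrt{V(n)},G\big)\ll_\eta V(n)^{-1/2}$.*

*For $\eta=1_{[0,1]}$ and $n\to\infty$, both bounds give the exact order, namely $(\log n)^{-1/2}$.*

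On RH the same method removes the factor $\log\log\log T$ from the Selberg–Tsang rate (Corollary 10).

For the last theorem, put $M=TL/2\pi$ and consider the form factor
$$F_T(\alpha)=\frac1M\Big|\sum_{T<\gamma\le2T}T^{i\alpha\gamma}\Big|^2 .$$
Let $c$ be the Cantor function. Put $\eta_C(x)=c(1-|x|)$ for $|x|\le1$, and $\eta_C(x)=0$ otherwise.

We use the following weak form of the *Alternative Hypothesis* (AH). For fixed $B,\epsilon>0$, consider the pairs $\gamma,\gamma'\in(T,2T]$ whose normalized difference $L(\gamma-\gamma')/2\pi$ lies in $[-B,B]$. Then for all but $o(M)$ of them, this difference is within $\epsilon$ of $\frac12\mathbb Z$.

**Theorem 4 (the remaining obstruction).** *The following are equivalent.*

1. *No vague limit of $F_T(\alpha)\,d\alpha$ along a sequence $T\to\infty$ has an atom in $(0,\infty)$.*
2. *The CLT holds for $\eta_C$ at every mesoscopic scale.*
3. *Some test function in $H^{1/2}$ not covered by Theorem 1 satisfies $\operatorname{Var}X\sim V(n)$ at every mesoscopic scale.*

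*All three are false under AH.*

So Rodgers's conjecture is true at almost every scale. I do not prove it at every scale. By Theorem 4, doing so would disprove AH.

**Methods.** The band-limited explicit formula is used as in [HR, Ro]. Combining Selberg's density theorem with Fujii's bound is an idea of [MR]. Spectral variance formulas are standard for point processes [La]. Section 2 combines the blockwise Taylor truncation of [Ha, RS] with polynomial sandwiching in the spirit of [DG].

## 2. Sums over primes and independent phases

Fix $\kappa=2^{-10}$. In this section all primes satisfy $p\le T^\kappa$. Let $Z_p$ be independent and uniform on the unit circle. If $A$ is a function of the $p^{-it}$, write $\tilde A$ for the same function of the $Z_p$.

Call $A$ *short* if it is a linear combination of terms $(u/v)^{-it}$ with positive integers $u,v\le T^{1/8}$. By unique factorization, its constant term is $\mathbb E\tilde A$, and each coefficient has modulus at most $\mathbb E|\tilde A|$. Also $\mathbb E(u/v)^{-it}\ll T^{-7/8}$ for $u\ne v$. Hence, for short $A$,
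$$\mathbb EA=\mathbb E\tilde A+O(T^{-1/2}\,\mathbb E|\tilde A|).\tag{2}$$

Given $a_p\in\mathbb C$, put
$$P=\Re\sum a_pp^{-it},\qquad s^2=\tfrac12\sum|a_p|^2,\qquad \delta^2=\sum|a_p|^2\frac{\log p}L .$$
The Berry–Esseen theorem for independent summands, in its $L^1$ and uniform forms [CGS, Chs. 3–4], gives
$$W_1(\tilde P,sG)\ll\max|a_p|,\qquad d_K(\tilde P,sG)\ll\max|a_p|/s.\tag{3}$$

**Proposition 5.** *(a) $W_1(P,\tilde P)\ll\delta$.*

*(b) Let $Q_1=\sum c_pp^{-it}$ and $Q_2=\sum d_pp^{-2it}$. Suppose that $\delta$, $\max|a_p|$, $\sum|c_p|^2$ and $\sum|d_p|^2$ are at most $B$. If $Y$ is a real random variable with $|Y|\le B+|Q_1|+|Q_2|$, then $d_K(P+Y,sG)\ll_B1/s$.*

**Proof.** By scaling, assume $\delta=1/40$ in (a). In (b), assume $\delta\le1/40$ and $B=1$.

*Step 1: blocks.* For $j\ge10$, block $j$ consists of the primes with $2^{-j-1}L<\log p\le2^{-j}L$. Only finitely many blocks are needed. Let $P_j$ be the corresponding part of $P$, and let $v_j$ be the sum of $|a_p|^2$ over the block. Put
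$$k_j=j+\lceil8v_j\rceil,\qquad K_j=2k_j .$$
Since $\sum2^{-j}v_j\le2\delta^2$,
$$\sum_j(K_j+2)2^{-j}\le\tfrac{26}{512}+32\delta^2<0.08 .$$
So a polynomial of degree at most $K_j+2$ in each $P_j$ is short. It remains short after multiplication by $\Theta:=1+|Q_1|^2+|Q_2|^2$. (In (a), take $\Theta=1$.)

The power series of $\mathbb Ee^{\lambda\tilde P_j}$ is dominated coefficientwise by that of $e^{\lambda^2v_j/4}$. Thus $\mathbb E\tilde P_j^{2m}\le(mv_j/2)^m$, and
$$\big\|\tilde P_j^{K_j}/K_j!\big\|_4\le\big(e^2v_j/2k_j\big)^{k_j}\le2^{-k_j},\qquad\|1+\tilde P_j^2\|_4\le2k_j.\tag{4}$$

*Step 2: a polynomial sandwich.* Let $g$ and $w>0$ be real and smooth. Suppose that, for an absolute constant $C\ge1$,
$$|g^{(k)}|,\ |w^{(k)}|\le Cw\quad(k\ge1),\qquad w(x+y)\le C(1+y^2)w(x).\tag{5}$$
For real variables $y_j$, let $S_j$ be the translation $\varphi\mapsto\varphi(\cdot+y_j)$. Define
$$E_j=\sum_{m<K_j}\frac{y_j^m}{m!}\frac{d^m}{dx^m},\qquad R_j=S_j-E_j,\qquad r_j=2C^2(1+y_j^2)\frac{y_j^{K_j}}{K_j!}\ge0 .$$
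These operators commute.

Let $J$ be a nonempty set of indices, and let $\varphi\in\{g,w\}$. By Taylor's formula, $(\prod_JR_j)\varphi(x)$ equals $\prod_Jy_j^{K_j}/K_j!$ times an average of a single derivative of $\varphi$ over points within $\sum_J|y_j|$ of $x$. Since $1+(\sum_J|y_j|)^2\le\prod_J2(1+y_j^2)$, we get
$$\Big|\Big(\prod_JR_j\Big)\varphi(x)\Big|\le w(x)\prod_Jr_j.\tag{6}$$

Now define
$$\Pi=\Big(\prod_jE_j\Big)g(0),\qquad U=\Big(\prod_j(E_j+j^2r_j)\Big)w(0),$$
$$A=\Big(\prod_j(S_j+j^2r_j)\Big)w(0)=\sum_Jw\Big(\sum_{j\notin J}y_j\Big)\prod_{j\in J}j^2r_j.\tag{7}$$
Both $\Pi$ and $U$ are polynomials of degree at most $K_j+2$ in $y_j$. We claim that
$$w\big(\textstyle\sum y_j\big)\le A,\qquad\big|\Pi-g\big(\sum y_j\big)\big|\le A,\qquad|U-A|\le A/2 .$$
The first bound is the term $J=\emptyset$ of (7). The second follows on expanding $\prod(S_j-R_j)$ and using (6).

For the third, expand $\prod\big((S_j+j^2r_j)-R_j\big)$. The operators $S_j+j^2r_j$ preserve positivity. So by (6), the term containing exactly the $R_j$ with $j\in J\neq\emptyset$ has modulus at most $A\prod_Jj^{-2}$. Since $\prod_{j\ge10}(1+j^{-2})<3/2$, the claim follows.

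Substitute $y_j=P_j$, and apply (2) to $\Theta U$ and to $\Pi$. This gives
$$\mathbb E[\Theta w(P)]\le\mathbb E[\Theta A]\ll\mathbb E[\tilde\Theta\tilde A],\tag{8}$$
$$|\mathbb Eg(P)-\mathbb Eg(\tilde P)|\ll\mathbb E[\tilde\Theta\tilde A]+T^{-1/2}\,\mathbb E|g(\tilde P)|.\tag{9}$$
Also, by (4) and $k_j\ge j$,
$$\sum_jj^2(1+v_j)\|\tilde r_j\|_2\ll\sum_jk_j^42^{-k_j}\ll1.\tag{10}$$

Fix an even Schwartz probability density $\chi$ with $\hat\chi$ supported in $[-\kappa,\kappa]$. The functions $(2\pi\alpha)^k\hat\chi(\alpha)$ are bounded in $C^2$ uniformly in $k$. Therefore $\chi^{(k)}(x)\ll(1+x^2)^{-1}$, uniformly in $k\ge0$.

*Step 3: part (a).* Let $\varphi$ be 1-Lipschitz with $\varphi(0)=0$. Take $g=\varphi*\chi$ and $w=1$. Then (5) holds, and $\|g-\varphi\|_\infty\ll1$. By independence and (10), $\mathbb E\tilde A\ll1$. Also $\mathbb E|g(\tilde P)|\ll1+s\ll\sqrt L$. So (9) gives $W_1(P,\tilde P)\ll1$, as required.

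*Step 4: part (b).* For $z\in\mathbb R$ take
$$g=1_{(-\infty,z]}*\chi,\qquad w=(1+(\cdot-z)^2)^{-1}*\chi .$$
Then $w(x)\asymp(1+(x-z)^2)^{-1}$, (5) holds, and $|1_{(-\infty,z]}-g|\ll w$, all uniformly in $z$. The events $P\le z$ and $P+Y\le z$ differ only when $|P-z|\le|Y|$. Hence
$$|1_{P+Y\le z}-g(P)|\ll\Theta\, w(P).$$
By (3), (8) and (9), and since $s\ll\sqrt L$, it remains to prove that $\mathbb E[\tilde\Theta\tilde A]\ll1/(1+s)$.

Use a subscript $\mathcal S$ to restrict sums to a set $\mathcal S$ of primes, and let $Q$ be $Q_1$ or $Q_2$. By (3), each unit interval has probability $O(1/(1+s_{\mathcal S}))$ for $\tilde P_{\mathcal S}$. Thus
$$\sup_x\mathbb Ew(\tilde P_{\mathcal S}+x)\ll1/(1+s_{\mathcal S}).$$
Split $\mathcal S$ into sets $\mathcal S'$ and $\mathcal S''$ with $|s^2_{\mathcal S'}-s^2_{\mathcal S''}|\le1$. Use $|\tilde Q_{\mathcal S}|^2\le2|\tilde Q_{\mathcal S'}|^2+2|\tilde Q_{\mathcal S''}|^2$, and in each term average first over the other set. This gives
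$$\mathbb E\big[(1+|\tilde Q_{\mathcal S}|^2)\,w(\tilde P_{\mathcal S})\big]\ll1/(1+s_{\mathcal S}).$$

For the term $J$ of (7), let $\mathcal S$ consist of the blocks outside $J$. We have $\|\tilde Q_{\mathcal S^c}\|_4\ll1$. By independence and Cauchy–Schwarz, this term contributes to $\mathbb E[\tilde\Theta\tilde A]$ an amount
$$\ll\frac1{1+s_{\mathcal S}}\prod_Jj^2\|\tilde r_j\|_2\ll\frac1{1+s}\prod_Jj^2(1+v_j)\|\tilde r_j\|_2 .$$
Here we used $1+s^2\le(1+s_{\mathcal S}^2)\prod_J(1+v_j)$. Summing over $J$ with (10) finishes the proof. ∎

## 3. Decomposing the zeros

Put
$$x_\rho=\frac{L\gamma}{2\pi},\quad b_\rho=L(\beta-\tfrac12),\quad z_\rho=x_\rho-\frac{ib_\rho}{2\pi},\quad H=\frac Ln,\quad f(x)=\eta(x/n).$$
The variable $\tau=Lt/2\pi$ is uniform on $I=(M,2M]$. Let $I'=[M+\sqrt M,2M-\sqrt M]$.

For a locally finite signed measure $\sigma$, write $\sigma[f](\tau)=\int f(x-\tau)\,d\sigma(x)$. Then
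$$X=\Xi[f](\tau),\qquad\Xi=\sum_\rho\delta_{x_\rho}-dx .$$

The Riemann–von Mangoldt formula gives $|\Xi|([x,x+1])\ll\log(T+|x|)$ and $\Xi(I)\ll T$. Consequently
$$\Xi(I+v)\ll T+\min(M,1+|v|)\log(T+|v|)\ll T+L|v| .$$
It follows that
$$\mathbb EX=\frac1M\int f(v)\,\Xi(I+v)\,dv\ll\|\eta\|_*/H.\tag{11}$$

**Lemma 6 (edge effects).** *Suppose $|\sigma|([x,x+1])\ll T^\kappa\log(T+|x|)$. Suppose also that either $E=I$ and $\sigma$ vanishes on $I'$, or $E=\mathbb R\setminus I$ and $\sigma$ is carried by $I$. Then*
$$\frac1M\int_E|\sigma[f]|^2d\tau\ll T^{-2/5}\|\eta\|_*^2 .$$

**Proof.** Let $f_j$ be the restriction of $f$ to $[jn,(j+1)n)$. In both cases, only points within $(1+|j|)\sqrt M$ of an endpoint of $I$ contribute to $\sigma[f_j]$ on $E$. There, unit intervals have $|\sigma|$-mass $O(B_j)$, where $B_j=T^\kappa L\log(2+|j|)$. By Cauchy–Schwarz,
$$\int_E|\sigma[f_j]|^2d\tau\ll nB_j\cdot(1+|j|)\sqrt M\,B_j\cdot n\|\eta\|^2_{L^2[j,j+1]} .$$
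Take square roots and sum over $j$. ∎

Let $\psi$ be any fixed real, even, smooth function supported in $[-\kappa,\kappa]$. Let $\phi(z)=\int\psi(\alpha)e(\alpha z)\,d\alpha$. For real $x$ and every $k$,
$$\phi(z_\rho-x)\ll_kT^{\kappa/2}(1+|x-x_\rho|)^{-k}.\tag{12}$$
The explicit formula [IK, Theorem 5.12] gives, for $M/2\le x\le3M$,
$$\sum_\rho\phi(z_\rho-x)=\psi(0)+u(x)+O(1/L),\tag{13}$$
where
$$u(x)=-\frac2L\,\Re\sum_m\frac{\Lambda(m)}{\sqrt m}\,\psi\Big(\frac{\log m}L\Big)e\Big(-\frac{x\log m}L\Big).$$
Indeed, the polar terms are negligible as in (12). The archimedean term is $L^{-1}\int\phi(y)\,\Omega(2\pi(x+y)/L)\,dy$, where
$$\Omega(v)=\Re\tfrac{\Gamma'}{\Gamma}\big(\tfrac14+\tfrac{iv}2\big)-\log\pi=\log(2+|v|)+O(1).$$

From now on fix $0\le\psi\le1$ with $\psi=1$ near $0$. Define the finite measure
$$\omega=\sum_{x_\rho\in I}\big(\delta_{x_\rho}-\phi(z_\rho-x)\,dx\big).$$
It depends on neither $\eta$ nor $n$. By the symmetry $\rho\mapsto1-\bar\rho$, it is real and
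$$\hat\omega(\alpha)=\sum_{x_\rho\in I}\big(1-\psi(\alpha)\cosh(\alpha b_\rho)\big)e(-\alpha x_\rho).$$

**Lemma 7.** *We have*
$$\sup_a\int_a^{a+1}\Big(F_T+\frac{|\hat\omega|^2}M\Big)d\alpha\ll1,\qquad\int_0^1\frac{|\hat\omega(\alpha)|^2}{M\alpha^4}\,d\alpha\ll1 .$$

**Proof.** We use two known estimates for the usual zero-counting functions:

- Fujii's bound $\mathbb E\big(N(t+4\pi/L)-N(t)\big)^4\ll1$ ([Fu]; see also [MR, §4]);
- Selberg's bound $N(\sigma,T)\ll T^{1-(\sigma-1/2)/4}L$, uniformly for $\frac12\le\sigma\le1$ [Ti, Theorem 9.19(C)].

All sums here are restricted to $x_\rho\in I$. Let $N_j$ be the number of $x_\rho$ in $[j,j+1)$. Fujii's bound gives $\sum N_j^3\ll M$, where we use $N_j\ll L$ for the $O(1)$ intervals at the ends of $I$. Selberg's bound gives $\sum e^{|b_\rho|/8}\ll M$. By Hölder's inequality,
$$\sum_j\Big(\sum_{x_\rho\in[j,j+1)}e^{|b_\rho|/32}\Big)^2\le\Big(\sum_jN_j^3\Big)^{1/2}\Big(\sum_\rho e^{|b_\rho|/8}\Big)^{1/2}\ll M .$$

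Majorize $1_{[a,a+1]}$ by a translate of a fixed multiple of the Fejér kernel. For any coefficients with $|c_\rho|\le e^{|b_\rho|/32}$ we get
$$\int_a^{a+1}\Big|\sum c_\rho e(-\alpha x_\rho)\Big|^2d\alpha\ll\sum_{|x_\rho-x_{\rho'}|\le1}|c_\rho c_{\rho'}|\ll M .$$
This applies, uniformly in $k\ge0$, to
$$A_k(\alpha)=\sum_\rho\frac{(b_\rho/32)^{2k}}{(2k)!}e(-\alpha x_\rho).$$
Now $F_T=|A_0|^2/M$ and
$$\hat\omega=(1-\psi)A_0-\psi\sum_{k\ge1}(32\alpha)^{2k}A_k .$$
We have $1-\psi\ll\min(1,\alpha^2)$, and $32|\alpha|\le1/32$ on the support of $\psi$. Both claims follow from the triangle inequality in $L^2$. ∎

Consider the measure $\Xi-u\,dx-\omega$. By (12) and (13), it has density $O(1/L)$ on $I'$. Its restriction to the complement of $I'$ satisfies the hypothesis of Lemma 6.

Next evaluate $(u\,dx)[f]$, bounding the terms $m=p^k$ with $k\ge3$ absolutely. We obtain
$$X=P+\Re Q_2+\omega[f](\tau)+O(\|\eta\|_*/H)+\mathcal R,\qquad\|\mathcal R\|_2\ll T^{-1/5}\|\eta\|_*.\tag{14}$$
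Here $P$ and $Q_2$ are as in Section 2, with
$$a_p=-\frac{2\log p}{H\sqrt p}\,\psi\Big(\frac{\log p}L\Big)\hat\eta\Big(\frac{\log p}H\Big),\qquad d_p\ll\frac{\|\eta\|_*\log p}{Hp}.$$

## 4. The main inequality

**Proposition 8.** *There is a positive measure $\mu_T$ on $(0,\infty)$, depending only on $T$, with*
$$\mu_T([a,2a])\ll\min(a,1/a)\qquad(a>0),\tag{15}$$
*such that for every test function and all $1\le n\le L$,*
$$\mathcal D_\eta(T,n)^2\ll\int_0^\infty h(n\alpha)\,d\mu_T(\alpha)+\|\eta\|_*^2\frac{n^2}{L^2}.\tag{16}$$
*The implied constants are absolute.*

**Proof.** Take
$$d\mu_T=\Big(\frac{|\hat\omega(\alpha)|^2}{M\alpha^2}+1_{(0,1]}(\alpha)\Big)d\alpha .$$
Lemma 7 gives (15). Write $\mathcal E^2$ for the right side of (16). By Plancherel,
$$\mathbb E\,\omega[f]^2\le\frac1M\int n^2|\hat\eta(n\alpha)|^2|\hat\omega(\alpha)|^2d\alpha\le2\mathcal E^2 .$$
By (2), $\|Q_2\|_2\ll\|\eta\|_*/H$. So (14) gives $\|X-P\|_2\ll\mathcal E$.

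By the prime number theorem with its classical error term,
$$\sum_{\log p\le v}\frac{\log^2p}p=\frac{v^2}2+C_1+r(v),$$
where $r$ is bounded and integrable on $[0,\infty)$. For $g\in C^1_c[0,\infty)$ and $H\ge1$, partial summation gives
$$\frac1{H^2}\sum_p\frac{\log^2p}p\,g\Big(\frac{\log p}H\Big)=\int_0^\infty xg(x)\,dx+O\Big(\frac{\|g\|_\infty+\|g'\|_\infty}{H^2}\Big).$$
Apply this to $g(x)=\psi(x/n)^2|\hat\eta(x)|^2$ and to $xg(x)/n$. Since $1-\psi(x/n)^2\ll x/n$,
$$|s^2-V(n)|+\delta^2\ll\frac1n\int_0^nh(x)\,dx+\frac{\|\eta\|_*^2}{H^2}\ll\mathcal E^2.\tag{17}$$
In particular $|s-\sqrt{V(n)}|\ll\mathcal E$. Also $\max|a_p|\ll\|\eta\|_*/H$. Proposition 5(a) and (3) now give $W_1(X,\sqrt{V(n)}G)\ll\mathcal E$.

Finally, (2) gives $\|P\|_2=s+O(sT^{-1/2})$, and $s\ll n\|\eta\|_*$. Together with (11), this gives $|\sqrt{\operatorname{Var}X}-\sqrt{V(n)}|\ll\mathcal E$. ∎

## 5. Theorems 1, 2(a)–(c) and 3

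**Lemma 9.** *Let $V$ be slowly varying. Let $g\ge0$ be measurable and locally bounded on $[0,\infty)$, with $g=o(V)$ at infinity. Then $\sup_T\int g(y\alpha)\,d\mu_T(\alpha)=o(V(y))$ as $y\to\infty$.*

**Proof.** Given $\epsilon>0$, choose $x_0$ such that $g(x)\le\epsilon V(x)$ and $V(2x)\le\sqrt2\,V(x)$ for $x\ge x_0$. If $y\ge x_0$ and $y\alpha\ge x_0$, then
$$g(y\alpha)\ll\epsilon V(y)\max(1,\sqrt\alpha).$$
By (15), these $\alpha$ contribute $O(\epsilon V(y))$. The range $\alpha<x_0/y$ contributes $O_{g,x_0}(1/y)$. ∎

**Proof of Theorem 1.** The hypothesis says that $xV'(x)/V(x)\to0$, so $V$ is slowly varying. Apply (16) and Lemma 9 with $g=h$. ∎

**Proof of Theorem 2(a)–(c).** The measure $\mu_T$ does not depend on $n$, and
$$\int_a^bh(n\alpha)\frac{dn}n=\tfrac12\big(V(b\alpha)-V(a\alpha)\big).$$
For (a), integrate (16) and apply Lemma 9 with $g(x)=V(2x)-V(x)$. Markov's inequality then gives the exceptional set.

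For (b), use $g(x)=V(\infty)-V(x)$, together with $\int_N^{L/N}(n/L)^2\,dn/n\le N^{-2}$.

In (c), $h=|\widehat{d\eta}|^2/4\pi^2$ is bounded, so (16) gives $\mathcal D\ll_\eta1$. This suffices when $V(\infty)=\infty$.

If $V(\infty)<\infty$, then $y^{-1}\int_0^yh\to0$. By Wiener's lemma, $d\eta$ has no atoms. Therefore, as $y\to\infty$,
$$g(y):=\sup_{a\ge0}\frac1y\int_a^{a+y}h\ \le\iint\Big|\frac{\sin\pi y(u-v)}{\pi y(u-v)}\Big|\,|d\eta(u)|\,|d\eta(v)|\to0 .$$
Since $\ell^{-1}\int_N^{N+\ell}h(n\alpha)\,dn\le g(\ell\alpha)$, Lemma 9 finishes the proof. ∎

**Proof of Theorem 3.** If $h$ is bounded, (15) and (16) give $\mathcal D\ll_\eta1$. This proves (a).

For (b), assume RH, so that $z_\rho=x_\rho$. Put $\theta(y)=1_{y>0}-\int_{-\infty}^y\phi$. This function is bounded and decays rapidly, and $f-f*\phi=\theta*df$ almost everywhere.

Let $\theta^*(y)=\sup_{|v-y|\le1}|\theta(v)|$. A suitable constant multiple $\phi_1$ of $\theta^**\chi$ majorizes $|\theta|$. Its Fourier transform is real, even, smooth and supported in $[-\kappa,\kappa]$. Apply (13) to $\phi_1$. For almost every $\tau\in I$,
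$$|\omega[f](\tau)|\le\int\sum_\rho\phi_1(x_\rho-\tau-v)\,|df(v)|\le O_\eta(1)+|Q_1|,$$
where $Q_1$ has coefficients $c_p\ll_\eta\log p/(L\sqrt p)$. The higher prime powers have been bounded absolutely. Note that $\sum|c_p|^2\ll_\eta1$.

Thus (14) becomes
$$X=P+Y+\mathcal R,\qquad|Y|\le O_\eta(1)+|Q_1|+|Q_2| .$$
By (17), $\delta\ll_\eta1$ and $s^2=V(n)+O_\eta(1)$. We may assume that $V(n)$ is large, since the claim is otherwise trivial. Also $\mathbb P(|\mathcal R|>1)\ll_\eta T^{-2/5}$, while $V(n)\ll_\eta\log L$. Proposition 5(b), applied to $Y+\mathcal R1_{|\mathcal R|\le1}$, proves (b).

For $\eta=1_{[0,1]}$ we have $V(n)=\pi^{-2}\log n+O(1)$ and $X\in\mathbb Z-n$. Hence
$$W_1(X,\sqrt{V(n)}G)\ge\mathbb E\operatorname{dist}(\sqrt{V(n)}G,\mathbb Z-n)\to\tfrac14 .$$
Moreover, $X$ misses an open interval of length one inside $[-1,1]$. This gives $d_K\gg V(n)^{-1/2}$. ∎

**Corollary 10.** *On RH,*
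$$d_K\Big(\frac{\pi\sqrt2\,S(t)}{\sqrt{\log\log T}},\,G\Big)\ll\frac1{\sqrt{\log\log T}} .$$

**Proof.** Take $x^2=T^\kappa$ and $\sigma_1=\frac12+1/\log x$. Selberg's formula [Ti, Theorem 14.21] gives
$$S(t)=-\frac1\pi\sum_{m<x^2}\frac{\Lambda_x(m)\sin(t\log m)}{m^{\sigma_1}\log m}+O\Big(1+\frac1L\Big|\sum_{m<x^2}\frac{\Lambda_x(m)}{m^{\sigma_1+it}}\Big|\Big).$$
Here $0\le\Lambda_x\le\Lambda$, and $\Lambda_x(m)=\Lambda(m)$ for $m\le x$.

In the first sum, the primes give $P$ and the squares of primes give $\Re Q_2$. The primes in the error term give $Q_1$. Everything else is $O(1)$. Since $\delta\ll1$ and $s^2=(2\pi^2)^{-1}\log\log T+O(1)$, Proposition 5(b) applies. ∎

## 6. The form factor: Theorems 4 and 2(d)

Let $\xi$ be the restriction of $\Xi$ to $I$. Put
$$\Phi_T=\frac{|\hat\xi|^2}M,\qquad\mathcal Q(\eta)=2\int_0^\infty\frac{h(n\alpha)}{\alpha^2}\,\Phi_T(\alpha)\,d\alpha .$$
Plancherel, both cases of Lemma 6, and (11) show that
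$$\|X\|_2\ \text{ and }\ \sqrt{\operatorname{Var}X}\ \text{ both equal }\ \mathcal Q(\eta)^{1/2}+O(\|\eta\|_*n/L).\tag{18}$$
We also have
$$\big|\sqrt{\Phi_T}-\sqrt{F_T}\big|\le\frac{|\widehat{1_I}(\alpha)|}{\sqrt M}\le\frac1{|\alpha|\sqrt M}.\tag{19}$$
Since $\int|\widehat{1_I}|^2=M$, Lemma 7 gives $\sup_a\int_a^{a+1}\Phi_T\ll1$. Lemma 7 also shows that every sequence $T\to\infty$ has a subsequence along which $F_T\,d\alpha$ converges vaguely.

**Lemma 11.** *Let $\eta\in H^{1/2}$ be a test function, and let $n$ be a mesoscopic scale. Consider the condition*
$$\int_Kh(n\alpha)F_T(\alpha)\,d\alpha\to0\quad\text{for every compact }K\subset(0,\infty).\tag{C}$$
*If $\operatorname{Var}X\to V(\infty)$, then (C) holds. Conversely, if $h$ is bounded, then (C) implies the CLT.*

**Proof.** On $K$ we have $h(n\alpha)\ll_{K,\eta}L^2$. So by (19) we may replace $F_T$ by $\Phi_T$ in (C).

Fix a smooth even probability density $k$ supported in $[-1,1]$. Define $\eta_\epsilon$ by $\hat\eta_\epsilon(x)=\hat k(\epsilon x)\hat\eta(x)$. Then $\|\eta_\epsilon\|_*\ll\|\eta\|_*$ for $\epsilon\le1$.

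Suppose that $\operatorname{Var}X\to V(\infty)$. For fixed $\epsilon$, Theorem 1 and (18) give $\mathcal Q(\eta_\epsilon)\to V_{\eta_\epsilon}(\infty)$. Since $|\hat k|\le1$, and $\hat k(\epsilon n\alpha)\to0$ uniformly on $K$,
$$\mathcal Q(\eta)-\mathcal Q(\eta_\epsilon)\ge(2-o(1))\int_K\alpha^{-2}h(n\alpha)\Phi_T\,d\alpha .$$
The left side tends to $V(\infty)-V_{\eta_\epsilon}(\infty)$. Letting $\epsilon\to0$ gives (C).

Conversely, assume (C) and that $h$ is bounded. Fix $0<a<1$ and put $\eta^\flat=\eta_{1/(an)}$. Proposition 8 is uniform in the test function, so
$$\mathcal D_{\eta^\flat}^2\ll_\eta\int\hat k(\alpha/a)^2d\mu_T+o(1)\ll a+o(1).$$
By dominated convergence, $V_{\eta^\flat}(n)\to V(\infty)$. Since $k$ is even, $1-\hat k(x)\ll\min(x^2,1)$. Hence
$$\mathcal Q(\eta-\eta^\flat)\ll_a\int_0^\infty\min(\alpha^2,\alpha^{-2})\,h(n\alpha)\Phi_T\,d\alpha .$$
The range $[\epsilon,1/\epsilon]$ contributes $o(1)$ by (C), and the rest contributes $O_\eta(\epsilon)$. So $\mathcal Q(\eta-\eta^\flat)\to0$. By (18), $\limsup\mathcal D_\eta\ll_\eta\sqrt a$. Now let $a\to0$. ∎

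**Proof of Theorem 4.** The function $\eta_C$ is BV and Hölder continuous of exponent $\vartheta=\log2/\log3$. Thus $\|\eta_C(\cdot+y)-\eta_C\|_2^2\ll|y|^{1+\vartheta}$, which gives $\eta_C\in H^{1/2}$. The Fourier transform of the Cantor measure gives
$$h_C(x)=\pi^{-2}\sin^2(\pi x)\prod_{j\ge1}\cos^2(2\pi x/3^j).$$

*2 implies 3.* For every $k\ge1$,
$$h_C(3^k/2)=\pi^{-2}\prod_{j\ge1}\cos^2(\pi/3^j)>0 .$$
So $\eta_C$ is not covered by Theorem 1.

*3 implies 1.* Let $\eta$ be as in statement 3. There are $x_k\to\infty$ with $h(x_k)\ge c_0>0$. Suppose that $F_{T_j}\,d\alpha\to m$ vaguely, and that $m(\{\alpha_0\})>0$ for some $\alpha_0>0$.

Put $n_k=x_k/\alpha_0$ and $K=[\alpha_0/2,2\alpha_0]$. Since $h$ is continuous, we can choose an increasing sequence $j(k)$ with $\log T_{j(k)}\ge kn_k$ and
$$\int_Kh(n_k\alpha)F_{T_{j(k)}}(\alpha)\,d\alpha\ge\tfrac12c_0\,m(\{\alpha_0\}).$$
Set $n(T)=n_k$ for $T_{j(k)}\le T<T_{j(k+1)}$. This is a mesoscopic scale at which (C) fails. That contradicts Lemma 11.

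*1 implies 2.* We verify (C). Write $n=3^ky$ with $1\le y<3$. Any sequence $T\to\infty$ has a subsequence along which $y\to y_0$ and $F_T\,d\alpha\to m$. Along it, for each fixed $J$,
$$\limsup\int_Kh_C(n\alpha)F_T\,d\alpha\le\int_K\prod_{0\le j<J}\cos^2(2\pi3^jy_0\alpha)\,dm(\alpha).$$
As $J\to\infty$, the product tends to $0$ unless $\operatorname{dist}(2\cdot3^jy_0\alpha,\mathbb Z)\to0$. A distance below $1/6$ triples at the next step. So this exception forces $2y_0\alpha\in\mathbb Z[1/3]$. These $\alpha$ form a countable set, which is $m$-null in $K$ by statement 1. Hence (C) holds, and Lemma 11 applies.

*AH contradicts 1.* That AH produces point masses at even integers is known [Ba]; we include the argument. Write $\operatorname{sinc}x=\sin(\pi x)/(\pi x)$. For $B>0$,
$$\int F_T(\alpha)\operatorname{sinc}^2(B(\alpha-\alpha_0))\,d\alpha=\frac1{MB}\sum_{x_\rho,x_{\rho'}\in I}\cos\big(2\pi\alpha_0(x_\rho-x_{\rho'})\big)\Big(1-\frac{|x_\rho-x_{\rho'}|}B\Big)_+.\tag{20}$$
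For $\alpha_0=0$, the right side equals
$$\frac1{MB^2}\int\#\{\rho:x_\rho\in I\cap[y,y+B]\}^2\,dy .$$
By Cauchy–Schwarz this is at least $1+o(1)$.

The sum in (20) has $O_B(M)$ nonzero terms, by the proof of Lemma 7. So under AH, the values of (20) at $\alpha_0=2$ and $\alpha_0=0$ differ by $o(1)$. Lemma 7 controls the tails of the integral. Hence every vague limit $m$ satisfies $\int\operatorname{sinc}^2(B(\alpha-2))\,dm\ge1$. Letting $B\to\infty$ gives $m(\{2\})\ge1$. ∎

**Proof of Theorem 2(d).** Assume RH, and let $F_{T_j}\,d\alpha\to m$ vaguely. Montgomery's function for the range $(T,2T]$ is the convolution of $F_T$ with the approximate identity $Le^{-2L|\alpha|}$. By his theorem [Mo], it tends to $\alpha$ locally uniformly on $(0,1)$. So $dm=\alpha\,d\alpha$ there.

Take $\alpha_0=0$ in (20), keep only the diagonal terms, and let $B$ be small. This shows that the even measure $m$ has infinite total mass. Hence $m([a,1.1a])>0$ for some $a\ge1$.

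For fixed $n$, (18) and (19) give
$$\liminf_j\operatorname{Var}X\ge V(n)+2\int_{[a,1.1a]}\alpha^{-2}h(n\alpha)\,dm(\alpha).$$
By Fatou's lemma, for fixed $N$,
$$\liminf_j\int_N^{2N}\big(\operatorname{Var}X-V(n)\big)\frac{dn}n\gg V(2aN)-V(1.1aN),$$
with a constant independent of $N$.

On the other hand, $\operatorname{Var}X-V(n)\le\mathcal D^2+2\mathcal D\sqrt{V(n)}$. Since (1) holds for scales that grow arbitrarily slowly, the left side above is $o(V(2N))$ as $N\to\infty$. Therefore $V(1.1aN)\sim V(2aN)$. As $V$ is monotone, it is slowly varying. ∎
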